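\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\cc}{\mathfrak c}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{Automatic mutual genericity without diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins asked whether every nontrivial forcing over a countable transitive model has two generic extensions with no common extension, and gave a counterexample assuming $\diamondsuit$.
We show that the answer is negative under the continuum hypothesis, under Martin's axiom, and in the presence of large cardinals.
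If $\covM=\cc$, there is a nontrivial $\sigma$-centered forcing for which any two distinct generic filters are mutually generic.
If some infinite cardinal $\lambda$ has $\lambda$ measurable cardinals below it, there is a tree-Prikry forcing for which this holds for any finite number of generic filters.
In the other direction, no atomless Maharam algebra amalgamates pairs, and under the P-ideal dichotomy no nontrivial ccc forcing amalgamates triples.
Thus, for ccc forcing and three generic filters, the question is independent of ZFC.
We do not know whether ZFC alone yields a counterexample to the original question.
\end{abstract}

\maketitle

\section{Introduction}

Two forcing extensions of a countable model need not have a common extension. The standard example, due to Mostowski \cite{Mo} and independently to Woodin, is a pair of Cohen reals that together code the height of the model. Is this a feature of Cohen forcing, or can every nontrivial forcing hide an arbitrary real in two generic filters? Our main results give forcing notions whose distinct generic filters are always mutually generic, so that no such coding is possible.

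Let $W$ be a transitive model of ZFC and let $\PP\in W$ be a forcing notion. We call $\PP$ \emph{nontrivial} if it is atomless. Finitely many $W$-generic filters are \emph{amalgamable} if they belong to one transitive model of ZFC that contains $W$ and has the same ordinals.

\begin{definition*}
Let $2\leq k<\omega$. The forcing $\PP$ has \emph{$k$-fold automatic mutual genericity} over $W$ if $g_1\times\dots\times g_k$ is $W$-generic for $\PP^k$ whenever $g_1,\dots,g_k\subseteq\PP$ are pairwise distinct $W$-generic filters.
\end{definition*}

For $k=2$ this notion is due to Hamkins \cite{Ha}. It implies that any two generic filters are amalgamable. Hamkins asked whether every nontrivial forcing over a countable $W$ has two non-amalgamable generic filters, and he proved the following. A forcing $\PP$ is \emph{wide} if it has an antichain of size $|\PP|$ below every condition.

\begin{theorem}[Hamkins]\label{T1-1}
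Let $W$ be a countable transitive model of ZFC. Every nontrivial wide forcing in $W$ has two non-amalgamable generic filters. If $W\vDash\diamondsuit$, then some Suslin tree of $W$ has $2$-fold automatic mutual genericity.
\end{theorem}

The coding for wide forcing is developed much further in \cite{HHKVW}. The earlier counterexamples known to us all come from guessing principles. They include free Suslin trees \cite{FH}, their analogues at higher cardinals \cite{BR}, and Jensen's forcing over $L$ \cite{Je,KL}. This left open whether Hamkins's question could have a positive answer, for instance under forcing axioms or large cardinal axioms. We rule out both possibilities.

\begin{theorem}\label{T1-2}
Suppose that $W\vDash\covM=\cc$. Then there is a nontrivial $\sigma$-centered forcing in $W$ with $2$-fold automatic mutual genericity.
\end{theorem}

The hypothesis follows from the continuum hypothesis and from Martin's axiom. In particular, no Suslin tree is needed. With measurable cardinals we can treat any finite number of generic filters, and no assumption on the reals or on cardinal arithmetic is used.

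\begin{theorem}\label{T1-3}
Suppose that, in $W$, there is an infinite cardinal $\lambda$ with $\lambda$ measurable cardinals below it. Then there is a nontrivial forcing in $W$ that preserves cofinalities, adds no reals, and has $k$-fold automatic mutual genericity for every $k$.
\end{theorem}

An inaccessible limit of measurable cardinals is more than enough here. The next two theorems limit what can be done with the countable chain condition. The first concerns a class of forcing notions that need not be wide.

\begin{theorem}\label{T1-4}
If $W$ is countable, then every atomless Maharam algebra of $W$ has two non-amalgamable generic filters.
\end{theorem}

\begin{theorem}\label{T1-5}
Suppose that $W$ is countable and satisfies the P-ideal dichotomy for ideals on sets of size at most $\cc$. Then every nontrivial ccc forcing in $W$ has three non-amalgamable generic filters.
\end{theorem}

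The hypothesis of Theorem~\ref{T1-5} is consistent with the continuum hypothesis. So ``two'' cannot be replaced by ``three'' in Theorem~\ref{T1-2}, nor ``three'' by ``two'' in Theorem~\ref{T1-5}.

\begin{corollary}\label{C1-6}
It is independent of ZFC whether there is a nontrivial ccc forcing with $3$-fold automatic mutual genericity.
\end{corollary}

We do not settle Hamkins's original question in ZFC alone. By Theorems~\ref{T1-2} and~\ref{T1-3}, a model in which it has a positive answer must satisfy $\covM<\cc$ and must have few measurable cardinals.

Both constructions turn generic filters into branches of a tree. We assign ranks to tuples of nodes, measuring their distance from a given dense subset of the product, and show that the rank decreases along any tuple of distinct generic branches. In Theorem~\ref{T1-3} the branches move simultaneously, and they are independent because distinct nodes use distinct measurable cardinals. In Theorem~\ref{T1-2} the two branches take turns. An idempotence property of the ultrafilters makes several consecutive steps count as one, so that the pattern of turns carries no information.

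Section~\ref{S2} fixes conventions and collects the results we quote. Theorem~\ref{T1-2} is proved in Section~\ref{S3} and Theorem~\ref{T1-3} in Section~\ref{S4}. Section~\ref{S5} contains the coding arguments and derives Theorems~\ref{T1-4} and~\ref{T1-5} and Corollary~\ref{C1-6}.

\section{The Coding Mechanism}\label{S2}

\subsection{Preliminaries}
For a Boolean algebra $B$, write $B^+$ for its nonzero elements. Suppose that $W$ is countable. We say that $\PP\in W$ \emph{codes with $k$ generics} if, for every $z\in2^\omega$, there are $W$-generic filters $g_1,\dots,g_k\subseteq\PP$ such that $z$ belongs to every transitive model of ZFC containing $W\cup\{g_1,\dots,g_k\}$.

\begin{lemma}\label{L2-1}
If $\PP$ codes with $k$ generics, then it has $k$ non-amalgamable generic filters. If a complete subalgebra of a complete Boolean algebra $B\in W$ codes with $k$ generics, then so does $B$.
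\end{lemma}

\begin{proof}
For the first assertion, let $z$ code a well-order of type $W\cap\mathrm{Ord}$. For the second, a $W$-generic filter $g$ on the subalgebra extends to a $W$-generic filter on $B$, because the countable model $W[g]$ has a generic filter for the quotient.
\end{proof}

In Corollary~\ref{C1-6}, automatic mutual genericity over $V$ is understood in the usual way: the filters range over a collapse extension in which $(2^{|\PP|})^V$ is countable. All our proofs apply there with $V$ in place of $W$. The real $z$ should then code the ordinal $(|\PP|^+)^V$, which no finite power of $\PP$ collapses.

We use the equivalence of $\covM=\cc$ with the following statement: for every countable poset and every family of fewer than $\cc$ dense subsets, some filter meets them all \cite{BJ}.

\subsection{Maharam algebras and the P-ideal dichotomy}
A \emph{submeasure} on $B$ is a monotone subadditive map $\varphi:B\to[0,1]$ with $\varphi(0)=0$ and $\varphi(1)=1$. It is \emph{exhaustive} if it tends to $0$ along every disjoint sequence. A \emph{Maharam algebra} is a complete Boolean algebra with a strictly positive submeasure that tends to $0$ along every decreasing sequence with meet $0$. We need the following standard facts \cite[\S393]{Fr}.

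\begin{itemize}
\item A Maharam algebra is ccc and weakly distributive, and its submeasure is exhaustive. For ccc algebras, weak distributivity is equivalent to being $\omega^\omega$-bounding.
\item In a Maharam algebra, $\varphi(\bigwedge Z)=\inf\{\varphi(b):b\in Z\}$ for every nonempty downward directed set $Z$.
\item If $\varphi$ is a strictly positive exhaustive submeasure on $B$, then the completion of $B$ in the metric $\varphi(a\mathbin{\triangle}b)$ is a Maharam algebra.
\end{itemize}

\begin{theorem}[Farah and Veli\v ckovi\'c \cite{FV}]\label{T2-2}
The product of two atomless Maharam algebras adds a Cohen real.
\end{theorem}

\begin{theorem}[Todor\v cevi\'c \cite{To2}]\label{T2-3}
A complete Boolean algebra $B$ is a Maharam algebra if and only if it is weakly distributive and $B^+$ is a countable union of sets containing no infinite antichain.
\end{theorem}

Let $I$ be an ideal of countable subsets of $S$ containing the finite sets. It is a \emph{P-ideal} if any countably many members of $I$ are almost contained in a single member. The \emph{P-ideal dichotomy} for $S$ says that, for every such P-ideal, one of the following holds:
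\begin{itemize}
\item some uncountable subset of $S$ has all its countable subsets in $I$;
\item $S$ is a countable union of sets with no infinite subset in $I$.
\end{itemize}
Abraham and Todor\v cevi\'c \cite{AT} showed that, if ZFC is consistent, then so is ZFC with the continuum hypothesis and the dichotomy for $S=\omega_1$. The proper forcing axiom implies the dichotomy for every $S$ \cite{To1}.

\section{Two Generics without Diamond}\label{S3}

In this section we prove Theorem~\ref{T1-2}. The construction takes place in $W$, where $\covM=\cc$.

Call a field $\B$ of subsets of $\omega$ \emph{crowded} if it separates points and its nonempty members are infinite. Then $\B^+$, ordered by inclusion, is a nontrivial $\sigma$-centered forcing. We will build a crowded field in which the punctured neighborhoods of each point generate an ultrafilter. Countable regular spaces with this property go back to van Douwen \cite{vD}. We add a selectivity property, formulated in terms of forests.

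Related $\sigma$-centered forcings appear in \cite{BS,Ei}. Our use of idempotence is modeled on ordered-union ultrafilters, as in \cite{Ei}. The contrast between two and three unbounded reals is familiar from superperfect sets \cite{Sp,VW}.

\begin{definition*}
A \emph{forest} consists of an enumeration of $\omega$ without repetitions, called the order of \emph{birth}, together with a partial \emph{parent} function such that every point is born after its parent. Points without a parent are \emph{roots}. We write $F(q)$ for the set consisting of $q$ and its descendants.

A \emph{neighborhood assignment} in $\B$ is a map $H:\omega\times\omega\to\B$ with $q\in H(q,q')$ for all $q,q'$. A forest \emph{obeys} $H$ if
$$F(r)\subseteq H(q,q')\quad\text{whenever $r$ is a child of $q$ born after $q'$.}$$
\end{definition*}

\begin{lemma}\label{L3-1}
Let $\B$ be crowded with $|\B|<\cc$, and let $H$ be a neighborhood assignment in $\B$. There is a forest obeying $H$ such that $\B\cup\{F(q):q\in\omega\}$ generates a crowded field.
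\end{lemma}

\begin{proof}
Consider the countable poset of finite forests obeying $H$, whose points are natural numbers, ordered by end-extension. Any unused number can be appended as a root.

Suppose that $p$ is a point of a finite forest and $p\in b\in\B$. Intersect $b$ with the sets $H(p,q')$ for all points $q'$ of the forest. Intersect further with every $H(q,q')$ for which $p\in F(r)$ for some child $r$ of $q$ born after $q'$. The result belongs to $\B$ and contains $p$, so it is infinite. Any unused member of it can be appended as a child of $p$.

Meeting fewer than $\cc$ dense sets, we obtain a forest on $\omega$ that obeys $H$ and in which $p$ has infinitely many children in $b$ whenever $p\in b\in\B$. Every member of the generated field is a finite union of sets
$$b\cap\bigcap_{q\in I}F(q)\setminus\bigcup_{q\in J}F(q),$$
where $b\in\B$ and $I,J$ are finite. If such a set contains $p$, then it contains every child of $p$ in $b\setminus J$. Hence it is infinite.
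\end{proof}

\begin{lemma}\label{L3-2}
Let $\B$ be crowded with $|\B|<\cc$, let $A\subseteq\omega$, and let $q\in\omega$. There is a set $U\ni q$ such that $U\setminus\{q\}$ is contained in $A$ or disjoint from $A$, and $\B\cup\{U\}$ generates a crowded field.
\end{lemma}

\begin{proof}
The topology generated by $\B$ is Hausdorff and has no isolated points. Let $Y_1$ be the interior of $A$, and put $Y_0=\omega\setminus(A\cup\overline{Y_1})$. The set $Y_0$ is dense in the open set $\omega\setminus\overline{Y_1}$. Therefore each $Y_i$ meets each member of $\B$ in an empty or infinite set, and $q\in\overline{Y_i}$ for some $i$. For this $i$ put $Y=Y_i\cup\{q\}$. Again $b\cap Y$ is empty or infinite for each $b\in\B$.

Meeting fewer than $\cc$ dense subsets of Cohen forcing, choose $U\subseteq Y$ with $q\in U$ that splits every infinite set $b\cap Y$ into two infinite parts. Then $b\cap U$ and $b\setminus U$ are empty or infinite for every $b\in\B$.
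\end{proof}

\begin{lemma}\label{L3-3}
There is a crowded field $\B$ with the following properties.
\begin{itemize}
\item[(I)] For each $q\in\omega$, the family
$$\U_q=\{A\subseteq\omega:b\setminus\{q\}\subseteq A\text{ for some }b\in\B\text{ with }q\in b\}$$
is an ultrafilter.
\item[(II)] Every neighborhood assignment in $\B$ is obeyed by a forest such that $F(q)\in\B$ for all $q$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $\omega$ with a countable dense subset of $2^\omega$, and let $\B_0$ consist of the traces of the clopen sets. List the pairs $(A,q)$ and the maps $H:\omega\times\omega\to\mathcal P(\omega)$ in a sequence of length $\cc$, each occurring cofinally often.

Build a continuous increasing chain of crowded fields $\B_\alpha$ with $|\B_\alpha|\leq|\alpha|+\aleph_0$. If the item at stage $\alpha$ is a pair $(A,q)$, apply Lemma~\ref{L3-2}. If it is a neighborhood assignment in $\B_\alpha$, apply Lemma~\ref{L3-1}. Otherwise do nothing. Let $\B=\bigcup_{\alpha<\cc}\B_\alpha$. Since $\mathrm{cf}(\cc)>\omega$, every neighborhood assignment in $\B$ is eventually treated.
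\end{proof}

Fix such a field $\B$. The ultrafilters in (I) satisfy
\begin{equation}\label{E3-1}
A\in\U_q\quad\Longleftrightarrow\quad\{r:A\in\U_r\}\in\U_q.
\end{equation}
Indeed, suppose that $q\in b\in\B$ and $b\setminus\{q\}\subseteq A$. Each $r\in b\setminus\{q\}$ has a neighborhood contained in $b\setminus\{q\}$, so $A\in\U_r$. This proves the forward implication. Applying it to the complement of $A$ gives the converse.

\begin{lemma}\label{L3-4}
The forcing $\B^+$ has $2$-fold automatic mutual genericity.
\end{lemma}

\begin{proof}
Let $g\neq h$ be $W$-generic, and let $\D\in W$ be a dense open subset of $\B^+\times\B^+$. Both filters are ultrafilters on $\B$, so we may fix $c\in g$ with $\omega\setminus c\in h$. Until the end of Claim~\ref{c3-4-1} we work in $W$.

We refer to members of $\omega\times\omega$ as \emph{positions}. For a set $S$ of positions, put
\begin{align*}
\mathsf X(S)&=\{(q,q'):\{r:(r,q')\in S\}\in\U_q\},\\
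\mathsf Y(S)&=\{(q,q'):\{r:(q,r)\in S\}\in\U_{q'}\}.
\end{align*}
By \eqref{E3-1}, $\mathsf X\circ\mathsf X=\mathsf X$ and $\mathsf Y\circ\mathsf Y=\mathsf Y$. Let $D=\bigcup\{a\times b:(a,b)\in\D\}$, and note that $D\subseteq\mathsf X(D)\cap\mathsf Y(D)$. Define $L_1^0=L_2^0=D$ and, for $\xi>0$,
$$L_1^\xi=\mathsf X\Bigl(\bigcup_{\zeta<\xi}L_2^\zeta\Bigr),\qquad
L_2^\xi=\mathsf Y\Bigl(\bigcup_{\zeta<\xi}L_1^\zeta\Bigr).$$
These sequences increase, so they stabilize at sets $L_1$ and $L_2$. We have $L_1=\mathsf X(L_2)$ and $L_2=\mathsf Y(L_1)$. By idempotence,
\begin{equation}\label{E3-2}
\mathsf X(L_1)=\mathsf X(L_2)=L_1,\qquad \mathsf Y(L_1)=\mathsf Y(L_2)=L_2.
\end{equation}
For $P\in L_i$, let $\rho_i(P)$ be the least $\xi$ with $P\in L_i^\xi$. Let $Z$ be the set of positions outside $L_1\cup L_2$.

Choose a neighborhood assignment $H$ such that, for all $q,q'$ and all $r\in H(q,q')\setminus\{q\}$:
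\begin{itemize}
\item[(H1)] If $(q,q')\notin L_1$, then $(r,q')\in Z$. If $(q',q)\notin L_2$, then $(q',r)\in Z$.
\item[(H2)] If $(q,q')\in L_1\setminus D$, then $(r,q')\in L_2$ and $\rho_2(r,q')<\rho_1(q,q')$. If $(q',q)\in L_2\setminus D$, then $(q',r)\in L_1$ and $\rho_1(q',r)<\rho_2(q',q)$.
\item[(H3)] If $(q,q')\in D$, then $(H(q,q'),H(q',q))\in\D$.
\item[(H4)] $H(q,q')$ is contained in $c$ or disjoint from $c$.
\end{itemize}
Each of these holds once the sets $H(q,q')$ are small enough, and each set is subject to only finitely many requirements. For (H1) use \eqref{E3-2} and (I). For (H2) use the definition of the ranks. For (H3), fix for each $(q,q')\in D$ a pair $(a,b)\in\D$ with $(q,q')\in a\times b$, and require $H(q,q')\subseteq a$ and $H(q',q)\subseteq b$.

By (II), fix a forest obeying $H$ with every $F(q)$ in $\B$. A child of $q$ is born after $q$, so $F(q)\subseteq H(q,q)$. Thus each $F(q)$ lies on one side of $c$.

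\begin{claim}\label{c3-4-1}
If $q\in c$ and $q'\notin c$, then $(q,q')\notin Z$.
\end{claim}

\begin{proof}
Suppose that $(q,q')\in Z$. Obtain $a$ from $F(q)$ by removing $F(r)$ for the finitely many children $r$ of $q$ born before $q'$. Obtain $a'$ from $F(q')$ in the same way, using the children of $q'$ born before $q$. Then $a,a'\in\B^+$.

Let $(r,r')\in a\times a'$. The paths from $q$ to $r$ and from $q'$ to $r'$ are disjoint, since they lie on opposite sides of $c$. Starting at $(q,q')$, move along these paths one node at a time, always advancing to the earliest born of the remaining nodes. At each step, the new node is a child of one coordinate of the current position and is born after the other coordinate. Since the forest obeys $H$, (H1) shows that the new position is again in $Z$. Hence $(r,r')\in Z$.

Thus $a\times a'$ is disjoint from $D$, which contradicts the density of $\D$.
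\end{proof}

The sets $F(q)$ for roots $q$ partition $\omega$. For every $q$, the sets $F(r)$ for children $r$ of $q$ partition $F(q)\setminus\{q\}$, so they form a maximal antichain below $F(q)$. Consequently the nodes $q$ with $F(q)\in g$ form an infinite branch, which is contained in $c$. In the same way, $h$ determines a branch that is disjoint from $c$.

List the nodes of the two branches in order of birth, and divide the list into maximal runs of nodes from the same branch. Let $u_0,u_1,u_2,\dots$ be the last nodes of consecutive runs, beginning with a run from the branch of $g$. Put
$$P_n=\begin{cases}(u_n,u_{n+1})&\text{if $n$ is even},\\(u_{n+1},u_n)&\text{if $n$ is odd}.\end{cases}$$
The successor $v$ of $u_n$ on its branch is born after $u_{n+1}$, and $u_{n+2}\in F(v)$. Therefore
$$u_{n+2}\in H(u_n,u_{n+1})\setminus\{u_n\}.$$
By Claim~\ref{c3-4-1}, $P_1\notin Z$. By (H1), $P_0\in L_1$. As long as the positions $P_n$ stay outside $D$, (H2) gives
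$$\rho_1(P_0)>\rho_2(P_1)>\rho_1(P_2)>\cdots.$$
Hence some $P_n=(q,q')$ belongs to $D$.

The successors of $q$ and $q'$ on their branches are both born after $q$ and $q'$. Since the forest obeys $H$, it follows that $H(q,q')\in g$ and $H(q',q)\in h$. By (H3), $g\times h$ meets $\D$.
\end{proof}

Lemmas~\ref{L3-3} and~\ref{L3-4} prove Theorem~\ref{T1-2}.

\section{Finitely Many Generics from Measurable Cardinals}\label{S4}

We now prove Theorem~\ref{T1-3}. The forcing is a tree-Prikry forcing with a different measurable cardinal at each node. Different measures on a single cardinal were used at different nodes by Koepke, R\"asch and Schlicht \cite{KRS} to obtain a minimal extension. Lemma~\ref{L4-3} below is a product version of the Mathias criterion \cite{Ma}; see \cite{Fu,Be} for diagonal and tree versions of that criterion.

Work in $W$, and let $\lambda$ be as in the theorem. Put $T_0=\{\emptyset\}$. Given $T_n$ with $|T_n|<\lambda$, choose pairwise distinct measurable cardinals $\kappa_t>|T_n|$, for $t\in T_n$, whose supremum is below $\lambda$. This is possible because the measurable cardinals between $|T_n|$ and $\lambda$ have order type $\lambda$. Put
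$$T_{n+1}=\{t^\frown\alpha:t\in T_n\text{ and }\alpha<\kappa_t\}.$$
Then $|T_n|<|T_{n+1}|<\lambda$. Let $T=\bigcup_nT_n$ and $\mu=|T|$. For each $t\in T$, fix a nonprincipal $\kappa_t$-complete ultrafilter $U_t$ on $\kappa_t$.

A \emph{system} is a function $A$ on $T$ with $A(t)\in U_t$ for all $t$. We intersect systems pointwise. For $s\in T$, let $[s,A]$ be the tree consisting of the initial segments of $s$ and the nodes $t\supseteq s$ such that
$$t(m)\in A(t\res m)\qquad(|s|\leq m<|t|).$$
We call $s$ the \emph{stem} of $[s,A]$. Let $\PP$ be the set of these trees, ordered by inclusion. It is nontrivial, and conditions with the same stem are compatible.

A branch $x$ of $T$ \emph{eventually follows} $A$ if $x(m)\in A(x\res m)$ for all sufficiently large $m$.

\begin{lemma}\label{L4-1}
Let $g\subseteq\PP$ be $W$-generic, and let $x$ be the union of the stems of its members. Then $x$ eventually follows every system in $W$, and $g$ is the set of conditions of which $x$ is a branch.
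\end{lemma}

\begin{proof}
Conditions with long stems are dense, so $x$ is a branch of every member of $g$. For every system $A$, the conditions $[s,A\cap B]$ form a dense set, which gives the first assertion.

Suppose that $x$ is a branch of $[s,A]$, and let $[t,B]\in g$. If $u\subseteq x$ is longer than $s$ and $t$, then $[u,A\cap B]$ extends both conditions. Thus $[s,A]$ is compatible with every member of $g$, and so it belongs to $g$.
\end{proof}

The next lemma is well known. It is the reason for choosing distinct cardinals.

\begin{lemma}\label{L4-2}
Let $t_1,\dots,t_k\in T_n$ be distinct, and let $f$ be a function on $\prod_i\kappa_{t_i}$ with countable range. Then $f$ is constant on $\prod_iC_i$ for some sets $C_i\in U_{t_i}$.
\end{lemma}

\begin{proof}
Use induction on $k$, and assume that $\kappa_{t_k}$ is the largest of the cardinals. For each choice of the first $k-1$ coordinates, $f$ is constant on a member of $U_{t_k}$. There are fewer than $\kappa_{t_k}$ such choices. Let $C_k$ be the intersection of the corresponding sets, and apply the induction hypothesis to the function giving the constant value.
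\end{proof}

\begin{lemma}\label{L4-3}
Let $D\in W$ be a dense open subset of $\PP^k$. There is a system $A\in W$ with the following property. Suppose that $x_1,\dots,x_k$ are distinct branches of $T$, not necessarily in $W$, that eventually follow $A$. Then, for some $m$, each $x_i$ is a branch of $[x_i\res m,A]$ and
$$([x_1\res m,A],\dots,[x_k\res m,A])\in D.$$
\end{lemma}

\begin{proof}
Let $S_n$ be the set of $k$-tuples of distinct members of $T_n$, and put $S=\bigcup_nS_n$. For $\vec t\in S_n$ and $\vec\alpha\in\prod_i\kappa_{t_i}$, the tuple $\vec t^{\,\frown}\vec\alpha$ of nodes $t_i{}^\frown\alpha_i$ belongs to $S_{n+1}$.

Let $R_0$ consist of those $\vec t\in S$ for which there is a system $B_{\vec t}$ with $([t_i,B_{\vec t}])_{i\leq k}\in D$, and fix such systems. Let $R_{l+1}$ consist of $R_l$ and those $\vec t$ for which there are $C_i\in U_{t_i}$ with $\vec t^{\,\frown}\vec\alpha\in R_l$ for all $\vec\alpha\in\prod_iC_i$. Let $\rho(\vec t\,)$ be the least $l$ with $\vec t\in R_l$, or $\omega$ if there is none.

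By Lemma~\ref{L4-2}, choose $C^i_{\vec t}\in U_{t_i}$ such that $\rho(\vec t^{\,\frown}\vec\alpha)$ is constant for $\vec\alpha\in\prod_iC^i_{\vec t}$. If $0<\rho(\vec t\,)<\omega$, then the constant is less than $\rho(\vec t\,)$. If $\rho(\vec t\,)=\omega$, then the constant is $\omega$.

For $u\in T_n$, let $A(u)$ be the intersection of the following sets:
\begin{itemize}
\item $B_{\vec t}(u)$, for $\vec t\in R_0\cap\bigcup_{m\leq n}S_m$;
\item $C^i_{\vec t}$, for $\vec t\in S_n$ with $t_i=u$.
\end{itemize}
There are at most $|T_n|+\aleph_0<\kappa_u$ of them, so $A(u)\in U_u$. Since $D$ is open, $([t_i,A])_{i\leq k}\in D$ for every $\vec t\in R_0$.

\begin{claim}
$\rho(\vec t\,)<\omega$ for every $\vec t\in S$.
\end{claim}

\begin{proof}
Choose a member of $D$ below $([t_i,A])_{i\leq k}$. Extend its stems to a common length and intersect its systems. The new stems form a tuple $\vec u\in R_0$ with $t_i\subseteq u_i\in[t_i,A]$. If $\rho(\vec t\,)=\omega$, then the choice of $A$ gives $\rho(\vec u)=\omega$, a contradiction.
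\end{proof}

Now let $x_1,\dots,x_k$ be as in the statement. Choose $n$ such that the nodes $x_i\res n$ are distinct and every $x_i$ is a branch of $[x_i\res n,A]$. For $m\geq n$, the rank of $(x_i\res m)_{i\leq k}$ is finite, and it decreases at the next step unless it is $0$. Hence it is $0$ for some $m\geq n$, and this $m$ is as required.
\end{proof}

\begin{lemma}\label{L4-4}
The forcing $\PP$ adds no bounded subsets of $\mu$ and preserves cofinalities.
\end{lemma}

\begin{proof}
We first check the Prikry property. Fix a sentence of the forcing language. Give $t\in T$ color $0$ if some condition with stem $t$ forces it, color $1$ if some such condition forces its negation, and color $2$ otherwise. Choose a system $A$ such that, for every $t$, the color of $t^\frown\alpha$ is constant for $\alpha\in A(t)$.

If this constant is $0$ or $1$, then the witnessing trees can be joined into a single condition with stem $t$, so $t$ has the same color. Thus, if $t$ had color $2$, every node of $[t,A]$ extending $t$ would have color $2$. No extension of $[t,A]$ would then decide the sentence, which is impossible.

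Let $\nu<\mu$, and let $\dot X$ name a subset of $\nu$. Any condition can be extended to one with a stem $s$ such that $|T_{|s|}|>\nu$. For each $\xi<\nu$, choose a condition with stem $s$ deciding whether $\xi\in\dot X$. The ultrafilters at nodes extending $s$ are $\nu^+$-complete, so these conditions have a common extension below the given one. That extension decides $\dot X$.

It follows that the regular cardinals below $\mu$ remain regular. The cardinal $\mu$ has cofinality $\omega$. Finally, $\PP$ is $\mu^+$-cc, since there are only $\mu$ stems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1-3}]
Let $g_1,\dots,g_k$ be distinct $W$-generic filters on $\PP$. By Lemma~\ref{L4-1}, their branches are distinct and eventually follow every system in $W$. By Lemmas~\ref{L4-3} and~\ref{L4-1}, $g_1\times\dots\times g_k$ meets every dense open subset of $\PP^k$ in $W$. The remaining assertions follow from Lemma~\ref{L4-4}.
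\end{proof}

\section{Optimality}\label{S5}

Throughout this section $W$ is countable. We give two coding arguments. The first applies to forcing that adds an unbounded real and uses three generic filters. The second applies to Maharam algebras and uses only two. Under the P-ideal dichotomy they cover all ccc forcing.

\subsection{Unbounded reals}
The following is a forcing version of the oscillation of three reals used by Veli\v ckovi\'c and Woodin \cite{VW}.

\begin{lemma}\label{L5-1}
If $B$ is a complete Boolean algebra of $W$ that is not $\omega^\omega$-bounding, then $B$ codes with three generics.
\end{lemma}

\begin{proof}
Let $b\in B^+$ force that $\dot X\subseteq\omega$ is infinite and that no function in $W$ dominates its increasing enumeration. Let $0<p\leq b$, and let $\sigma\subseteq\omega$ be finite. Call $(p,\sigma)$ \emph{idle} if $p$ forces that $\sigma$ is an initial segment of $\dot X$, and for every $m$ some extension of $p$ forces $\min(\dot X\setminus\sigma)>m$.

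Below every nonzero $p\leq b$ there is an idle pair. Otherwise, by induction on $n$, the condition $p$ would allow only finitely many values for the $n$th member of $\dot X$. This would give a dominating function in $W$.

Suppose that $(p,\sigma)$ is idle, $m<\omega$, and $D\in W$ is dense open. Choose $p'\leq p$ in $D$ that forces $\min(\dot X\setminus\sigma)=l$ for some $l>m$. Then choose an idle pair $(q,\tau)$ with $q\leq p'$. The set $\tau$ end-extends $\sigma\cup\{l\}$. Thus $q\in D$, and $\tau\setminus\sigma$ is a nonempty set of numbers above $m$.

Given $z\in2^\omega$, let $z^*$ be the sequence $z(0),0,0,z(1),0,0,\dots$. Put $i_0=0$ and
$$i_{n+1}=i_n+1+z^*(n)\pmod 3.$$
Consecutive terms are distinct, and each of $0,1,2$ occurs infinitely often. Start with three copies of one idle pair $(p,\sigma)$. At stage $n$, extend copy $i_n$ as in the preceding paragraph. Take $m$ above all numbers used so far, and let $D$ be the next dense open set of $W$ that this copy has to meet.

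This produces $W$-generic filters $g_0,g_1,g_2$. The sets $\dot X^{g_i}\setminus\sigma$ are pairwise disjoint. Go through their union in increasing order, record the index of the set containing each number, and delete consecutive repetitions. The result is $\langle i_n:n<\omega\rangle$, from which $z$ can be read off.
\end{proof}

Let $\B$ be the field of Section~\ref{S3}. For each $q\in\omega$, partition $\omega\setminus\{q\}$ into members $b^q_n$ of $\B_0$, and let $\dot f(q)$ name the $n$ for which $b^q_n$ is in the generic filter. A condition containing $q$ meets infinitely many $b_n^q$, so no condition bounds $\dot f$ everywhere. By Lemma~\ref{L5-1}, $\B^+$ has three non-amalgamable generic filters, although any two of its generic filters are amalgamable.

\subsection{Maharam algebras}
Fix an atomless Maharam algebra $B$ of $W$, with submeasure $\varphi$.

\begin{lemma}\label{L5-2}
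The following holds in $W$. For every $\delta>0$, there are a finite partition of unity $\mathcal A\subseteq B^+$ and a map $c:\mathcal A\times\mathcal A\to2$ such that, whenever $\varphi(p),\varphi(q)\geq\delta$, the map $c$ takes both values on
$$\{(a,b)\in\mathcal A\times\mathcal A:a\wedge p\neq0\text{ and }b\wedge q\neq0\}.$$
\end{lemma}

\begin{proof}
We first find a dense subset of the product whose sections are small.

\begin{claim}\label{c5-2-1}
There is a dense set $\D\subseteq B^+\times B^+$ in $W$ such that $\varphi(\bigvee_{i<n}b_i)<\delta$ whenever $(a_i,b_i)\in\D$ for $i<n$ and $\bigwedge_{i<n}a_i\neq0$.
\end{claim}

\begin{proof}
Let $g\subseteq B$ be $W$-generic. For each rational $\varepsilon>0$, the tree of finite disjoint sequences of elements of submeasure at least $\varepsilon$ is wellfounded in $W$, and hence in $W[g]$. So $\varphi$ remains exhaustive on $B$. In $W[g]$, let $\overline B$ be the metric completion of $B$, which is a Maharam algebra. Put
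$$e=\bigwedge\Bigl\{\bigvee E:E\in W[g]\text{ is a dense open subset of }B^+\Bigr\},$$
computing joins and meets in $\overline B$.

Suppose that $e\neq0$. Choose a $W[g]$-generic $\overline h\subseteq\overline B$ containing $e$. Then $h=\overline h\cap B$ meets each such $E$, so $g\times h$ is $W$-generic for the product. By Theorem~\ref{T2-2}, $W[g][\overline h]$ contains a real that is unbounded over $W$. This is impossible, since both steps of the extension are $\omega^\omega$-bounding.

Thus $e=0$. The joins in the definition of $e$ form a downward directed set, so $\varphi(\bigvee E)<\delta$ for some $E$. Since $g$ was arbitrary, there is a name $\dot E\in W$ that is forced to have this property. Let $\D=\{(a,b):a\Vdash b\in\dot E\}$.
\end{proof}

Work in $W$ for the rest of the proof.

\begin{claim}\label{c5-2-2}
There is a finite $\D_0\subseteq\D$ such that, whenever $\varphi(p),\varphi(q)\geq\delta$, some $(a,b)\in\D_0$ satisfies $a\wedge p\neq0$ and $b\wedge q\neq0$.
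\end{claim}

\begin{proof}
Otherwise every finite subset of $\D$ can be divided into parts $F$ and $F'$ such that
$$\varphi\Bigl(\bigwedge_{(a,b)\in F}-a\Bigr)\geq\delta\qquad\text{and}\qquad
\varphi\Bigl(\bigwedge_{(a,b)\in F'}-b\Bigr)\geq\delta.$$
By compactness, $\D$ can be divided into parts $\mathcal F$ and $\mathcal F'$ such that these inequalities hold for all finite $F\subseteq\mathcal F$ and $F'\subseteq\mathcal F'$. By continuity of $\varphi$, the elements $p=\bigwedge_{(a,b)\in\mathcal F}-a$ and $q=\bigwedge_{(a,b)\in\mathcal F'}-b$ are nonzero. No member of $\D$ lies below $(p,q)$, a contradiction.
\end{proof}

Let $\mathcal A$ be the set of atoms of the subalgebra generated by the coordinates of the members of $\D_0$. Put $c(a',b')=1$ if $a'\leq a$ and $b'\leq b$ for some $(a,b)\in\D_0$, and $c(a',b')=0$ otherwise.

Suppose that $\varphi(p),\varphi(q)\geq\delta$. The value $1$ is taken by Claim~\ref{c5-2-2}. For the value $0$, choose $a'\in\mathcal A$ meeting $p$. By Claim~\ref{c5-2-1}, the join of the atoms $b'$ with $c(a',b')=1$ has submeasure less than $\delta$. Hence some other atom meets $q$.
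\end{proof}

In the next proof we keep a known lower bound on the size of the conditions, as in the Ku\v cera--G\'acs coding of a real into a random real \cite{Ku,Ga}.

\begin{lemma}\label{L5-3}
The algebra $B$ codes with two generics.
\end{lemma}

\begin{proof}
In $W$, put $\delta_0=1/3$. Recursively, let $\mathcal A_n$ and $c_n$ be given by Lemma~\ref{L5-2} for $\delta_n$, and put
$$\delta_{n+1}=\frac{\delta_n}{3|\mathcal A_n|}.$$
Outside $W$, fix $z\in2^\omega$ and list the maximal antichains of $B$ that belong to $W$ as $\langle M_n:n<\omega\rangle$. We define decreasing sequences $\langle p_n\rangle$ and $\langle q_n\rangle$ with $\varphi(p_n),\varphi(q_n)\geq3\delta_n$, starting from $p_0=q_0=1$.

Given $p_n$ and $q_n$, choose a finite join $u_n$ of members of $M_n$ with $\varphi(-u_n)\leq\delta_n$. Let $p$ be the join of those elements $a\wedge p_n\wedge u_n$, for $a\in\mathcal A_n$, whose submeasure is at least $3\delta_{n+1}$. Then
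$$\varphi(p)\geq3\delta_n-\delta_n-3\delta_{n+1}|\mathcal A_n|=\delta_n.$$
Define $q$ from $q_n$ in the same way. By Lemma~\ref{L5-2}, there are $a_n,b_n\in\mathcal A_n$, meeting $p$ and $q$ respectively, with $c_n(a_n,b_n)=z(n)$. Put
$$p_{n+1}=a_n\wedge p_n\wedge u_n,\qquad q_{n+1}=b_n\wedge q_n\wedge u_n.$$
Both have submeasure at least $3\delta_{n+1}$.

Let $g$ and $h$ be ultrafilters on $B$ containing all the $p_n$ and all the $q_n$, respectively. Each contains $u_n$, and hence a member of $M_n$, for every $n$. So both are $W$-generic. Finally, $z(n)$ is the value of $c_n$ at the unique pair in $(g\cap\mathcal A_n)\times(h\cap\mathcal A_n)$, and the sequence $\langle\mathcal A_n,c_n:n<\omega\rangle$ belongs to $W$.
\end{proof}

Theorem~\ref{T1-4} follows from Lemmas~\ref{L5-3} and~\ref{L2-1}.

\subsection{The countable chain condition}
The next lemma is due to Balcar, Jech and Paz\'ak \cite{BJP} and to Veli\v ckovi\'c \cite{Ve}. We include the argument to show which instance of the dichotomy it uses.

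\begin{lemma}\label{L5-4}
Let $B$ be a weakly distributive ccc complete Boolean algebra. If the P-ideal dichotomy holds for the set $B^+$, then $B$ is a Maharam algebra.
\end{lemma}

\begin{proof}
Let $I$ consist of the countable sets $X\subseteq B^+$ that are forced to have finite intersection with the generic filter $\dot G$.

Let $X_n\in I$ for $n<\omega$. By weak distributivity and the ccc, there are finite sets $F_n\subseteq X_n$ such that $X_n\cap\dot G\subseteq F_n$ is forced to hold for all but finitely many $n$. Then $\bigcup_n(X_n\setminus F_n)\in I$. Thus $I$ is a P-ideal.

Let $Y\subseteq B^+$ be uncountable. By the ccc, some condition forces $Y\cap\dot G$ to be infinite. By the ccc again, it forces the same for some countable subset of $Y$. So the first alternative of the dichotomy fails, and the second holds. Every antichain belongs to $I$, so Theorem~\ref{T2-3} applies.
\end{proof}

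\begin{proof}[Proof of Theorem~\ref{T1-5}]
Let $B$ be the completion in $W$ of the given forcing. Close $\{0,1\}$ under complements, countable joins, and a function that splits each nonzero element. The result has size at most $\cc$, and by the ccc it is an atomless complete subalgebra of $B$. By Lemma~\ref{L2-1}, we may therefore assume that $|B|\leq\cc$.

If $B$ is not $\omega^\omega$-bounding, apply Lemma~\ref{L5-1}. Otherwise $B$ is a Maharam algebra by Lemma~\ref{L5-4}, and Lemma~\ref{L5-3} applies. In either case $B$ codes with three generics.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1-6}]
Under $\diamondsuit$ there is a free Suslin tree \cite{FH}. In such a tree, the product of the cones above finitely many distinct nodes of one level is again Suslin. Every cofinal branch of a Suslin tree is generic, so a free Suslin tree has $3$-fold automatic mutual genericity.

On the other hand, the model of \cite{AT} satisfies the continuum hypothesis and the P-ideal dichotomy for $\omega_1$. By the proof of Theorem~\ref{T1-5}, every nontrivial ccc forcing there codes with three generics. Hence none has $3$-fold automatic mutual genericity.
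\end{proof}

Can the hypotheses of Theorems~\ref{T1-2} and~\ref{T1-3} be removed altogether, so that ZFC proves the existence of a nontrivial forcing with $2$-fold automatic mutual genericity?

\end{document}
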